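\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Computability of noncompact semicomputable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semicomputable manifolds which need not be compact. We prove that such a manifold in a computable topological space is computable if it has finitely many components and its boundary is semicomputable. We also prove the converse: a manifold with infinitely many components which has a semicomputable copy with semicomputable boundary has such a copy which is not computable. It follows that computable type and strong computable type agree for manifolds which have such a copy. Finally, we show that they do not agree in general: there is a computable two-dimensional continuum which has computable type, but not strong computable type.
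\end{abstract}

\maketitle

\section{Introduction}

A closed subset $S$ of $\R^m$ can be described in two ways: by listing rational balls which exhaust its complement, or by listing the rational balls which meet it. If a list of the first kind can be produced effectively, $S$ is semicomputable. This happens exactly when $S$ is the zero set of a computable function. If both lists can be produced effectively, $S$ is computable. The implication
\begin{equation}\label{impl}
S\mbox{ semicomputable }\Rightarrow S\mbox{ computable}
\end{equation}
fails already for line segments in $\R$, but it can be forced by the topological type of $S$.

The first results of this kind are due to Miller \cite{miller}, who proved (\ref{impl}) for spheres and for cells with semicomputable boundary. Iljazovi\'c \cite{ilj13} proved it for compact manifolds with semicomputable boundary in computable metric spaces, and Iljazovi\'c and Su\v{s}i\'c \cite{is} extended his theorem to computable topological spaces.

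Much is now known about compact spaces. Such a space has \emph{computable type} if (\ref{impl}) holds for all its copies, and \emph{strong computable type} if this remains true relative to every oracle. Amir and Hoyrup characterized the finite simplicial complexes which have computable type \cite{ah22,ah24} and proved that the two notions agree for them \cite{ah23}. They also showed that the choice of the ambient space is immaterial, and that strong computable type follows from minimality for a $\Sigma^0_2$ topological invariant \cite{ah23}. Their theory is confined to compact spaces, and they remark that it is unclear how to extend it.

For noncompact manifolds the known results are rather special. Burnik and Iljazovi\'c \cite{bi} proved (\ref{impl}) for $1$-manifolds with finitely many components and semicomputable boundary (see also \cite{graphs}), and they gave a counterexample with infinitely many components. In higher dimensions, (\ref{impl}) was proved in \cite[Section 8]{is} for manifolds with semicomputable boundary which, outside a relatively compact set, look like the exterior of a ball in $\R^n$ or like a half-space. That proof needs the one-point compactification to be a manifold. So it does not apply to the cylinder $\mathbb{S}^1\times\R$, to surfaces of infinite genus or to the Whitehead manifold.

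In this paper we settle the question for all manifolds. Let $M$ be a manifold with boundary which has at least one semicomputable copy with semicomputable boundary. We prove (Theorem \ref{classification}) that
\begin{equation}\label{main}
\mbox{every such copy is computable}\ \Longleftrightarrow\ M\mbox{ has finitely many components.}
\end{equation}
Nothing is assumed about the dimension, the ends or the triangulability of $M$, and the copies may lie in arbitrary computable topological spaces.

The implication from right to left contains the results on manifolds mentioned above. In fact we prove more (Theorem \ref{finite}): the boundary can be replaced by any nowhere dense set, however wild, whose complement is effectively open and is a manifold with finitely many components. The proof combines a compactification modelled on that of \cite{is} with a cohomological form of the argument used in \cite{ah23} for closed manifolds.

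The implication from left to right concerns each individual manifold, whose homeomorphism type may be very complicated. We have to modify an arbitrary given copy, in which there may be no effective way to tell the components apart. Cohomology allows us to separate them in the limit, and this turns out to be enough.

The condition in (\ref{main}) is topological, so the same answer holds relative to every oracle. One would like this to be an instance of a general theorem: for every space with a semicomputable copy, computable type is equivalent to strong computable type. We disprove this statement (Theorem \ref{separation}). The counterexample is the one-point compactification of a locally finite two-dimensional polyhedron. To our knowledge, the two notions had previously been separated only by spaces which have no semicomputable copy. As a by-product we obtain a space with strong computable type which is not minimal for any topological invariant (Example \ref{moebius}). The introduction of \cite{ah23} leaves open whether minimality for a $\Sigma^0_2$ invariant is necessary.

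The paper is arranged as follows. Section \ref{s-prelim} contains the definitions. In Section \ref{s-coh} we pass to compact pairs in the Hilbert cube and examine supports of cohomology classes. The two directions of (\ref{main}) are proved in Sections \ref{s-fin} and \ref{s-inf}. In Section \ref{s-poly} we associate polyhedra to presentations of abelian groups, and in Section \ref{s-sct} we use them to construct the counterexample.

\section{Computable topological spaces and preliminaries}\label{s-prelim}

\subsection{Computable topological spaces}
Following \cite{is}, a \textbf{computable topological space} is a topological space $X$ with a basis $(I_i)_{i\in\N}$ for which there are computably enumerable (c.e.) sets $\mathcal{C},\mathcal{D}\subseteq\N^2$ such that:
\begin{enumerate}
\item $I_i\subseteq I_j$ for $(i,j)\in\mathcal{C}$, and $I_i\cap I_j=\emptyset$ for $(i,j)\in\mathcal{D}$;
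\item each point of $I_i\cap I_j$ lies in some $I_k$ with $(k,i),(k,j)\in\mathcal{C}$;
\item for distinct $x,y\in X$ there is $(i,j)\in\mathcal{D}$ with $x\in I_i$ and $y\in I_j$.
\end{enumerate}
Each computable metric space, with the basis of rational open balls, is an example. We assume that $X$ has at least two points.

A \textbf{c.e.\ open set} is a set $\bigcup_{i\in A}I_i$ with $A$ c.e. A map between subspaces of such spaces is \textbf{computable} if the preimages of basic open sets are traces of uniformly c.e.\ open sets. A set $S\subseteq X$, closed or not, is \textbf{c.e.} if $\{i\mid I_i\cap S\neq\emptyset\}$ is c.e. A subset $T$ of $S$ is \textbf{co-c.e.\ in} $S$ if $S\setminus T=S\cap W$ for some c.e.\ open $W$. A compact set is \textbf{semicomputable} if the finite unions of basic sets which cover it can be effectively enumerated.

We use some standard facts, all of them uniform (see \cite[Section 4]{is} and \cite[Section 2]{ah23}). Finite intersections of c.e.\ open sets are c.e.\ open. If $E$ is a semicomputable compact set, then $X\setminus E$ is c.e.\ open, and $E\subseteq U$ is a c.e.\ condition on the c.e.\ open set $U$. This includes $U=\emptyset$, since $E$ is empty if and only if $E\subseteq I_i$ and $E\subseteq I_j$ for some $(i,j)\in\mathcal{D}$.

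\subsection{Noncompact sets}
In a computable metric space, a set $S$ is \textbf{semicomputable} if its intersections with closed balls are compact and its intersections with the rational closed balls $\hat I_j$ are uniformly semicomputable \cite{bi,is}. Such a set is co-c.e.\ in the whole space \cite[Section 3]{bi}. It is \textbf{computable} if it is also c.e.

We need a version of this notion which does not refer to a metric. A subset $S$ of a computable topological space is \textbf{locally semicomputable} if there are uniformly semicomputable compact sets $E_j$ and uniformly c.e.\ open sets $V_j$ such that
$$S\cap V_j\subseteq E_j\subseteq S\ \mbox{ for each } j,\qquad S\subseteq\bigcup_{j}V_j .$$
This is a form of effective local compactness (compare \cite{pauly}). Semicomputable compact sets are locally semicomputable. So are semicomputable sets in computable metric spaces: take $V_j=I_j$ and $E_j=S\cap\hat I_j$. In both cases a semicomputable subset of $S$ is co-c.e.\ in $S$. A locally semicomputable set will be called \textbf{computable} if it is c.e.

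Manifolds are Hausdorff, second countable and of a fixed dimension $n\geq1$. They are not assumed to be compact or connected.

\subsection{The Hilbert cube}
Let $Q=[0,1]^{\N}$ with the metric $d(x,y)=\sum_i2^{-i}|x_i-y_i|$, and give $Q\times\R$ the maximum metric. In $Q$, in $Q\times\R$ and in $\R^m$, a set is semicomputable if and only if it is co-c.e.\ \cite[Section 3]{bi}. A \textbf{box} in $Q$ is a product of relatively open intervals with rational endpoints, all but finitely many equal to $[0,1]$. Boxes and rational balls give the same c.e.\ open sets.

A compact metrizable space has \textbf{computable type} if each of its semicomputable copies in $Q$ is computable. It has \textbf{strong computable type} if this holds relative to every oracle \cite{ah23}. All results in Sections \ref{s-coh}--\ref{s-poly} relativize, with the same proofs.

\section{Compactification and cohomology}\label{s-coh}

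We use the following theorem of Amir and Hoyrup \cite[Section 3]{ah23}, which rests on Schr\"oder's effective metrization theorem.

\begin{theorem}\label{embedding}
Let $Z$ be a compact space with a basis $(G_m)_{m\in\N}$ such that:
\begin{enumerate}
\item[(a)] the sets $G_m\cap G_{m'}$ are c.e.\ unions of basic sets, uniformly in $m,m'$;
\item[(b)] the complement of the diagonal in $Z\times Z$ is a c.e.\ union of sets $G_m\times G_{m'}$;
\item[(c)] the finite covers of $Z$ by basic sets can be effectively enumerated.
\end{enumerate}
Then there is a homeomorphism $\varphi$ of $Z$ onto a semicomputable subset of $Q$ such that $\varphi$ and $\varphi^{-1}$ are computable.
\end{theorem}

The next proposition adapts the pseudocompactification of \cite[Section 8]{is}.

\begin{proposition}\label{compactify}
Let $S$ be a locally semicomputable set in a computable topological space. Then there are a semicomputable set $K\subseteq Q$, a computable point $q\in K$ and a homeomorphism $\varphi:S\to K\setminus\{q\}$ such that $\varphi$ and $\varphi^{-1}$ are computable. If $T$ is co-c.e.\ in $S$, then $\varphi(T)\cup\{q\}$ is semicomputable.
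\end{proposition}

\begin{proof}
Taking finite unions, we may assume that the sequences $(E_j)$ and $(V_j)$ are increasing. The space $S$ is locally compact and Hausdorff, and each of its compact subsets lies in some $V_j$, hence in $E_j$. So the sets
$$G_{2i}=S\cap I_i,\qquad G_{2j+1}=S^+\setminus E_j$$
form a basis of the one-point compactification $S^+=S\cup\{\infty\}$. (If $S$ is compact, $\infty$ is isolated.)

Condition (a) holds since the sets $X\setminus E_j$ are uniformly c.e.\ open and decreasing. The complement of the diagonal is the union of the sets $G_{2i}\times G_{2i'}$ with $(i,i')\in\mathcal{D}$, the sets $(S\cap V_j)\times G_{2j+1}$ and their mirror images. This gives (b). A finite family of basic sets covers $S^+$ if and only if it contains some $G_{2j+1}$ and, for the least such $j$, its members with even indices cover $E_j$. This gives (c).

Apply Theorem \ref{embedding} and let $K=\varphi(S^+)$, $q=\varphi(\infty)$. The point $q$ is computable because $\infty\in G_m$ exactly for odd $m$. Finally, $\varphi(S\setminus T)=K\cap W$ for a c.e.\ open set $W\subseteq Q$, so $\varphi(T)\cup\{q\}=K\setminus W$ is co-c.e.
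\end{proof}

Let $R$ be $\Z$ or $\Z/\ell$. For a locally compact metrizable space $N$, let $H^n_c(N;R)$ denote \v{C}ech cohomology with compact supports (see \cite{bredon}). For open $U\subseteq N$ there is an exact sequence
$$H^n_c(U;R)\to H^n_c(N;R)\to H^n_c(N\setminus U;R).$$
We say that $g\in H^n_c(N;R)$ is \textbf{supported in} $U$ if it is in the image of the first map, or equivalently in the kernel of the second. If $N\subseteq Q$ and $U$ is open in $Q$, this will mean that $g$ is supported in $U\cap N$. Only the zero class is supported in the empty set.

Let $F\subseteq K\subseteq Q$ be semicomputable sets, given by enumerations of boxes which exhaust their complements. Remove from $Q$ the boxes enumerated for $K$ in $t$ steps to get $K^t$. Remove from $K^t$ the boxes enumerated for $F$ in $t$ steps to get $F^t$. The pair $(K^t,F^t)$ is the product of a Hilbert cube and a finite cubical pair, which can be computed. By continuity of \v{C}ech cohomology,
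$$H^n_c(K\setminus F;R)=\check H^n(K,F;R)=\varinjlim_t H^n(K^t,F^t;R).$$
So each class has a \textbf{code}, which consists of a number $t$ and a cellular cocycle of the corresponding finite pair. The codes can be effectively listed, and an integral code can be reduced modulo $\ell$. For related effective treatments of \v{C}ech cohomology see \cite{lmn,dm}.

\begin{lemma}\label{support}
The relation ``$g\in H^n_c(K\setminus F;R)$ is supported in $U$'' is c.e., uniformly in $R$, a code of $g$, and indices of $K$, $F$ and the c.e.\ open set $U\subseteq Q$.
\end{lemma}

\begin{proof}
Let $U^t$ be the union of the boxes enumerated into $U$ in $t$ steps. The class $g$ is supported in $U$ if and only if it restricts to zero in $\check H^n(K\setminus U,F\setminus U;R)$. By continuity, this holds if and only if the given cocycle restricts to a coboundary on $(K^t\setminus U^t,F^t\setminus U^t)$ for some sufficiently large $t$. For each $t$, after passing to a common cubical subdivision, this is the solvability of a finite linear system over $R$, which is decidable.
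\end{proof}

\section{Manifolds with finitely many components}\label{s-fin}

We begin with a general criterion.

\begin{theorem}\label{criterion}
Let $S$ be a locally semicomputable set in a computable topological space, let $T$ be co-c.e.\ in $S$ and let $N=S\setminus T$. Suppose there are finitely many nonzero classes $g_k\in H^{n_k}_c(N;R_k)$ such that each nonempty open subset of $N$ supports one of them. Then $N$ is c.e. If $N$ is dense in $S$, then $S$ is computable.
\end{theorem}

\begin{proof}
Take $K$, $q$ and $\varphi$ from Proposition \ref{compactify} and let $F=\varphi(T)\cup\{q\}$. Identify $N$ with $K\setminus F$ and fix codes of the classes $g_k$. There are uniformly c.e.\ open sets $W_i\subseteq Q$ such that $\varphi(S\cap I_i)=K\cap W_i$. By the assumption, and since the classes are nonzero,
$$I_i\cap N\neq\emptyset\ \Longleftrightarrow\ \mbox{some }g_k\mbox{ is supported in }W_i.$$
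The right side is c.e.\ by Lemma \ref{support}. If $N$ is dense in $S$, the two sets meet the same sets $I_i$.
\end{proof}

Let $N$ be an $n$-manifold without boundary. For open $U\subseteq N$, Poincar\'e duality gives an isomorphism $H^n_c(U;\Z/2)\cong H_0(U;\Z/2)$ which commutes with inclusions of open sets \cite[Section 3.3]{hatcher}. (On manifolds, \v{C}ech and singular cohomology agree.) This has the following consequence.

\begin{lemma}\label{duality}
The space $H^n_c(N;\Z/2)$ has a basis of classes $[C]$, where $C$ ranges over the components of $N$. A class is supported in an open set $U$ if and only if all components which occur in it meet $U$. \qed
\end{lemma}

If $S$ is a manifold with boundary and $C$ is a component of $S$, then $C\setminus\partial S$ is connected and dense in $C$. So Lemma \ref{duality} remains true for $N=S\setminus\partial S$ if we let $C$ range over the components of $S$.

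\begin{theorem}\label{finite}
Let $S$ be a locally semicomputable set in a computable topological space and let $T$ be co-c.e.\ in $S$. If $S\setminus T$ is dense in $S$ and is a manifold without boundary with finitely many components, then $S$ is computable.

In particular, $S$ is computable if it is a manifold with boundary, it has finitely many components and $\partial S$ is co-c.e.\ in $S$.
\end{theorem}

\begin{proof}
By Lemma \ref{duality}, the classes $[C]$ of the components of $S\setminus T$ satisfy the assumption of Theorem \ref{criterion}. For the second claim take $T=\partial S$.
\end{proof}

A compact manifold has finitely many components, so Theorem \ref{finite} contains the main theorem of \cite{is}. The next corollary contains the results of \cite{bi} and \cite[Section 8]{is} described in the introduction.

\begin{corollary}
In any computable metric space, a semicomputable manifold with finitely many components and semicomputable boundary is computable. In particular, if $f:\R^m\to\R$ is computable and $f^{-1}(\{0\})$ is a connected topological manifold without boundary, then $f^{-1}(\{0\})$ is computable. \qed
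\end{corollary}

\section{Manifolds with infinitely many components}\label{s-inf}

In this section we consider a manifold with boundary of the form $S=K\setminus\{q\}$, where $q$ is a computable point of $K\subseteq Q$, and both $K$ and $F=\partial S\cup\{q\}$ are semicomputable. For $x\in Q\setminus\{q\}$ and $s\in\N$ let
$$h_0(x)=\frac1{d(x,q)},\qquad L_s=\{x\in S\mid h_0(x)\leq s\},\qquad O_s=\{x\in Q\setminus\{q\}\mid h_0(x)<s\}.$$
The sets $L_s$ are uniformly semicomputable compact sets and the sets $O_s$ are uniformly c.e.\ open. Each compact subset of $S$ lies in some $L_s$.

We would like to separate the components of $S$ which meet $L_e$ from the others. We have no effective test for a correct separation. The following lemma provides one which is eventually correct on the compact sets that we need.

\begin{lemma}\label{split}
For $e\leq s$ we can effectively find finite unions of boxes $U_{e,s}$ and $V_{e,s}$, possibly empty, with disjoint closures and such that:
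\begin{enumerate}
\item[(i)] $L_s\subseteq U_{e,s}\cup V_{e,s}$ and $L_e\subseteq V_{e,s}$;
\item[(ii)] if $C$ is a component of $S$ disjoint from $O_{e+1}$ and $D\subseteq C$ is compact, then $D\subseteq U_{e,s}$ for all sufficiently large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_0,g_1,\dots\in H^n_c(S\setminus\partial S;\Z/2)$ be the classes given by an effective list of all codes. By Lemmas \ref{duality} and \ref{support}, we can compute numbers $k_j$ such that $g_j$ is supported in $O_{k_j}$.

Given $e\leq s$, search for finite unions of boxes $U,V$ with disjoint closures such that $L_s\subseteq U\cup V$, $L_e\subseteq V$ and
\begin{equation}\label{split-eq}
g_j\mbox{ is supported in }(O_{k_j}\cap U)\cup O_{e+1}\quad\mbox{whenever } j\leq s\mbox{ and }k_j\leq s.
\end{equation}
These conditions are c.e. To see that they can be met, let $E$ be the union of the components of $S$ which meet $L_e$. It is open and closed in $S$, so $L_s\setminus E$ and $L_s\cap E$ are disjoint compact sets. Choose $U\supseteq L_s\setminus E$ and $V\supseteq L_s\cap E$ with disjoint closures. Let $k_j\leq s$ and let $C$ be a component which occurs in $g_j$. If $C\subseteq E$, then $C$ meets $L_e\subseteq O_{e+1}$. Otherwise the nonempty set $C\cap O_{k_j}$ lies in $L_s\setminus E\subseteq U$. So (\ref{split-eq}) holds by Lemma \ref{duality}. Hence the search ends, and we let $U_{e,s},V_{e,s}$ be the sets which it finds.

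It remains to prove (ii). Choose $j$ with $g_j=[C]$. Since $C$ is a connected manifold with boundary, the compact set $D\cup(C\cap L_{k_j})$ lies in a compact connected set $D'\subseteq C$. Let $s\geq\max\{e,j,k_j\}$ be so large that $D'\subseteq L_s$. Since $C$ misses $O_{e+1}$, it follows from (\ref{split-eq}) that $C$ meets $O_{k_j}\cap U_{e,s}$. So $D'$ meets $U_{e,s}$. But $D'$ is connected and is covered by the disjoint open sets $U_{e,s}$ and $V_{e,s}$. Therefore $D'\subseteq U_{e,s}$.
\end{proof}

\begin{theorem}\label{infinite}
Let $S_0$ be a locally semicomputable set in a computable topological space. Suppose $S_0$ is a manifold with boundary, it has infinitely many components and $\partial S_0$ is co-c.e.\ in $S_0$. Then there is a set $\Gamma\subseteq Q\times\R$ homeomorphic to $S_0$ such that $\Gamma$ and $\partial\Gamma$ are semicomputable, but $\Gamma$ is not computable.
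\end{theorem}

\begin{proof}
By Proposition \ref{compactify} we may replace $S_0$ by a set $S=K\setminus\{q\}$ as above. We will obtain $\Gamma$ as the graph of a continuous function $h:S\to\R$.

If $S$ is not c.e., take $h=h_0$. The set $\Gamma=\{(x,t)\in K\times\R\mid t\,d(x,q)=1\}$ is co-c.e., and so is $\partial\Gamma=\Gamma\cap(F\times\R)$. The set $\Gamma$ is not c.e., since its projection $S$ is not.

Suppose from now on that $S$ is c.e. Let $(W_e)$ be an effective list of all c.e.\ sets of rational open balls in $Q\times\R$. Such a ball has the form $B(y,r)\times(t-r,t+r)$. We construct uniformly computable functions $h_0\leq h_1\leq\dots$ on $Q\setminus\{q\}$. Each $e$ will \emph{act} at most once.

At stage $s$, consider each $e\leq s$ which has not acted, and each ball $B(y,r)\times(t-r,t+r)$ with $t+r\leq s$ which is enumerated into $W_e$ in $s$ steps. Run in parallel the searches for the c.e.\ conditions
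\begin{enumerate}
\item[(a)] $\hat B(y,r)\cap L_s\subseteq U_{e,s}$, where $\hat B(y,r)$ is the closed ball;
\item[(b)] $B(y,2r)\cap V_{e,s}\cap S\neq\emptyset$.
\end{enumerate}
Since $L_s\subseteq U_{e,s}\cup V_{e,s}$, at least one search succeeds. We say that $e$ acts at stage $s$ if (a) succeeds first for one of these balls. Take uniformly computable functions $\psi_{e,s}:Q\to[0,1]$ equal to $1$ on $U_{e,s}$ and to $0$ on $V_{e,s}$, and put
$$h_{s+1}=h_s+(s+1)\sum_{e\text{ acts at stage }s}\psi_{e,s}.$$

An action of $e$ changes nothing on $L_e$. So the sequence $(h_s)$ is eventually constant on each $L_m$, and its limit $h$ is continuous on $S$. Let $\Gamma$ be the graph of $h$. It is homeomorphic to $S$.

Let us prove that $\Gamma$ is semicomputable. Suppose $x\in S$ and $h_{s+1}(x)\neq h_s(x)$. Then $x\notin V_{e,s}$ for some $e$ which acts at stage $s$. Either $x\notin L_s$ or $x\in U_{e,s}$, and in both cases $h(x)>s$. It follows that, for $x\in S$ and $s\in\N$,
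$$h(x)\leq s\ \Longrightarrow\ h(x)=h_s(x).$$
Therefore the complement of $\Gamma$ in $Q\times\R$ is
$$\big((Q\setminus K)\times\R\big)\ \cup\ \{(x,t)\mid t\,d(x,q)<1\}\ \cup\ \bigcup_{s\in\N}\{(x,t)\mid x\neq q,\ t<s,\ h_s(x)\neq t\}.$$
This is a c.e.\ open set. So $\Gamma$ and $\partial\Gamma=\Gamma\cap(F\times\R)$ are semicomputable.

Finally, suppose that $W_e$ is the set of all rational balls which meet $\Gamma$.

Assume that $e$ acts at stage $s$ because of the ball $B(y,r)\times(t-r,t+r)\in W_e$. This ball contains a point $(x,h(x))$ of $\Gamma$. Then $h_0(x)\leq h(x)<s$, so $x\in\hat B(y,r)\cap L_s\subseteq U_{e,s}$. This gives $h(x)\geq s+1$, a contradiction.

Hence $e$ never acts. The compact set $L_{e+1}$ meets only finitely many components, so there is a component $C$ disjoint from $O_{e+1}$. Choose $x\in C$ and a compact neighborhood $D\subseteq C$ of $x$ in $S$. Choose a rational ball $B(y,r)\times(t-r,t+r)$ containing $(x,h(x))$ such that $B(y,2r)\cap S\subseteq D$. This ball belongs to $W_e$. By Lemma \ref{split}(ii), condition (b) is false for it at all sufficiently large stages. So $e$ acts, again a contradiction. Thus $\Gamma$ is not c.e.
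\end{proof}

If $S_0$ is a semicomputable subset of $\R^m$, the new copy can be found in $\R^{m+1}$. Indeed, $S_0\times\R$ is co-c.e.\ in $\R^{m+1}$, and $\varphi\times\mathrm{id}:S_0\times\R\to S\times\R$ is computable with computable inverse. So the graph of $h\circ\varphi$ has the required properties.

Let $M$ be a manifold with boundary. By a \textbf{semicomputable copy of} $(M,\partial M)$ we mean a locally semicomputable set $S$ in some computable topological space such that $S$ is homeomorphic to $M$ and $\partial S$ is co-c.e.\ in $S$.

\begin{theorem}\label{classification}
For a manifold with boundary $M$ consider the following statements.
\begin{enumerate}
\item[(i)] $M$ has finitely many components.
\item[(ii)] Relative to every oracle, each semicomputable copy of $(M,\partial M)$ is computable.
\item[(iii)] Each semicomputable copy of $(M,\partial M)$ is computable.
\item[(iv)] Each semicomputable subset of $Q\times\R$ which is homeomorphic to $M$ and has semicomputable boundary is computable.
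\end{enumerate}
Then (i) and (ii) are equivalent. If $(M,\partial M)$ has a semicomputable copy, all four statements are equivalent.
\end{theorem}

\begin{proof}
The relativized Theorem \ref{finite} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. If a semicomputable copy exists, Theorem \ref{infinite} gives (iv)$\Rightarrow$(i).

To prove (ii)$\Rightarrow$(i) in general, embed the one-point compactification of $M$ in $Q$, with $\infty$ going to a point $q$. Relative to a suitable oracle, $q$ is computable and both $M\cup\{q\}$ and $\partial M\cup\{q\}$ are semicomputable. The sets $L_j$ and $O_j$ then show that $M$ is a semicomputable copy relative to this oracle. Now apply the relativized Theorem \ref{infinite}.
\end{proof}

The existence assumption is there only because (iii) and (iv) are otherwise vacuously true.

\section{Polyhedra and presentations}\label{s-poly}

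A \textbf{presentation} $P$ consists of a countable set of generators and a countable family of relations. Each relation is a nonzero finite integer combination of generators.

Number the relations by distinct natural numbers. Take a copy of the plane $\mathbb{C}$ for each generator and a copy of the unit circle for each relation. Whenever a generator $x$ has coefficient $n\neq0$ in the relation with number $t$, remove from the plane of $x$ the open unit disc centered at $3t$, and glue each point $3t+z$, $|z|=1$, to the point $z^n$ on the circle of that relation. The result is a locally finite two-dimensional polyhedron $|P|$. Let $K(P)$ be its one-point compactification.

The part of the plane of $x$ which lies outside the closures of the removed discs is the \textbf{sheet} of $x$. The sheets are disjoint connected oriented surfaces. They are open in $K(P)$ and their union is dense.

\begin{lemma}\label{renumber}
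Up to homeomorphism, $|P|$ does not depend on the numbering of the relations.
\end{lemma}

\begin{proof}
Let $\sigma$ be an injection from a subset of $\N$ to $\N$. It is enough to find a homeomorphism of $\R^2$ which, for each $t$ in the domain of $\sigma$, translates the closed unit disc at $(3t,0)$ to the one at $(3\sigma(t),0)$. Choose continuous functions $\alpha,\beta,\gamma:\R\to\R$ such that $\alpha=3t$ and $\beta=3\sigma(t)-3t$ on $[3t-1,3t+1]$, and $\gamma=3t$ on $[3\sigma(t)-1,3\sigma(t)+1]$. Apply in turn the shears $(u,v)\mapsto(u,v+\alpha(u))$, $(u,v)\mapsto(u+\beta(v),v)$ and $(u,v)\mapsto(u,v-\gamma(u))$.
\end{proof}

\begin{lemma}\label{module}
The group $\check H^2(K(P);R)$ is the $R$-module with presentation $P$, compatibly with reduction of coefficients. A class is supported in an open set $U\subseteq K(P)$ if and only if it is a linear combination of generators whose sheets meet $U$.
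\end{lemma}

\begin{proof}
We omit the coefficients. Let $N$ be the union of the sheets and $\Sigma$ the union of the circles. We have $\check H^2(K(P))=H^2_c(|P|)$ and an exact sequence
$$H^1_c(\Sigma)\to H^2_c(N)\to H^2_c(|P|)\to0 .$$
The first module is free on the relations and the second is free on the generators. The first map is given by the degrees of the gluing maps. So, up to a common sign, it sends each relation to the corresponding combination of generators.

The set $U\setminus N$ is locally compact and at most one-dimensional, so $H^2_c(U\cap N)\to H^2_c(U)$ is onto. By Poincar\'e duality for oriented surfaces, the image of $H^2_c(U\cap N)$ in $H^2_c(N)$ is spanned by the generators whose sheets meet $U$.
\end{proof}

Let $\Delta$ be a set of generators such that each relation involves a generator outside $\Delta$. Let $P_\Delta$ be obtained from $P$ by discarding the generators in $\Delta$ and replacing them by $0$ in the relations. Then $K(P_\Delta)$ is obtained from $K(P)$ by removing the sheets of these generators.

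\begin{lemma}\label{realize}
Suppose $P$ has infinitely many generators and relations, and these are listed without repetitions by an algorithm. Then $K(P)$ has a computable copy in $Q$. If $\Delta$ is c.e., then $K(P_\Delta)$ has a semicomputable copy $Y\subseteq Q$ with the following property: if $Y$ is computable, then the set of generators outside $\Delta$ is c.e.
\end{lemma}

\begin{proof}
Number the relations in the order in which they are listed. For each $x$ and $t$ we can decide whether the disc at $3t$ is removed from the plane of $x$, and how its boundary is glued. So we can effectively triangulate $|P|$ in such a way that the vertex set is $\N$, the circles are subcomplexes, and the finite list of simplices at each vertex can be computed.

Send the vertex $m$ to the $m$-th unit vector of $Q$, extend linearly, and add the origin. By local finiteness this gives a copy of $K(P)$. A simplex without vertices in $\{0,\dots,m\}$ lies within $2^{-m}$ of the origin, so this copy is computable.

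The open star of a simplex is the trace of a box, namely of the set on which the coordinates of its vertices are positive. Each sheet is an effectively given union of open stars. So removing the sheets of the generators in $\Delta$ leaves a co-c.e.\ set $Y$. The box of a triangle in the sheet of $x$ meets $Y$ if and only if $x\notin\Delta$, which proves the last claim.
\end{proof}

\begin{example}\label{moebius}
Let $P$ have generators $y_0,y_1,\dots$ and relations $2y_0$ and $2y_{m+1}-y_m$, $m\in\N$. Then $\check H^2(K(P);\Z)$ is the Pr\"ufer $2$-group, and $y_0=2^my_m\neq0$ for each $m$. By Lemma \ref{module}, every nonempty open set supports $y_0$. So $K(P)$ has strong computable type by the relativized Theorem \ref{criterion}.

If we remove the sheet of $y_0$ and the circle of the relation $2y_0$, we get a proper closed subset which is homeomorphic to $K(P)$. Hence there is no topological invariant which $K(P)$ satisfies and all its proper closed subsets fail.
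\end{example}

\section{Computable type and strong computable type}\label{s-sct}

In this section we show that the equivalence of (ii) and (iii) in Theorem \ref{classification} does not extend from manifolds to polyhedra. The plan of the priority argument goes back to the constructions of Selivanov \cite{selivanov} and Goncharov \cite{goncharov}, which separate computable categoricity from its relativized version. Coding by divisibility is a standard device in the theory of computable abelian groups and their duals (see \cite{lmn}).

Fix a generator $a$. Let $p$ be an odd prime and let $g$ be a generator or $0$. A $(p,g)$-\textbf{block} consists of new generators $x_1,x_2,\dots$ and the relations
$$a-px_1-g,\qquad x_m-x_{m+1}-2x_{m+2}\quad(m\in\N),$$
where $x_0$ stands for $a$. Different blocks use different new generators.

Fix a computable list $p_0,p_0',p_1,p_1',\dots$ of distinct odd primes. For sets $B\subseteq A\subseteq\N$, let $P(A,B)$ consist of the generators $a,g_0,g_1,\dots$ together with
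\begin{itemize}
\item a $(p_i,g_i)$-block for each $i\in\N$;
\item a $(p_i',g_i)$-block for each $i\in A$;
\item a $(p_i,0)$-block for each $i\in B$.
\end{itemize}
We write $K(A,B)$ for $K(P(A,B))$ and regard $a$ as a class in $\check H^2(K(A,B);\Z)$. An open set $U\subseteq K(A,B)$ is $\ell$-\textbf{marked} if the reduction of $a$ modulo $\ell$ is supported in $U$. It is \textbf{safe} if it is $2$-marked or $p_j'$-marked for some $j$.

\begin{lemma}\label{marks}
Let $U$ be open in $K(A,B)$.
\begin{enumerate}
\item[(i)] If $U$ is safe, it is nonempty.
\item[(ii)] If $U$ meets the sheet of a generator which is not in $\{g_i\mid i\notin A\}$, it is safe.
\item[(iii)] If $U$ meets the sheet of $g_i$, it is $p_i$-marked.
\item[(iv)] If $i\notin B$ and $U$ is $p_i$-marked, then $U$ is nonempty. If moreover $i\in A$, then $U$ is safe.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{module}. Modulo $2$, all the generators $x_m$ of a block are equal to $a$. Modulo $p$, a $(p,g)$-block gives $a=g$. This proves (ii) and (iii).

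A linear functional on $\check H^2(K(A,B);\Z/\ell)$ is an assignment of values in $\Z/\ell$ to the generators which annihilates the relations. For $\ell=2$ we get one by giving the value $0$ to each $g_i$ and the value $1$ to all other generators. So $a\neq0$ modulo $2$.

Let $\ell$ be an odd prime and let the values of $a$ and $g$ be given. The relations of a $(p,g)$-block can be solved modulo $\ell$ if $p\neq\ell$, and also if $p=\ell$ and the two values are equal. Indeed, we can choose $x_1$ to satisfy the first relation and then find $x_2,x_3,\dots$ in turn, since $2$ is invertible.

For $\ell=p_j'$ we may therefore give the value $1$ to $a$ and to all $g_i$. So $a\neq0$ modulo $p_j'$, and (i) follows.

For $\ell=p_i$ with $i\notin B$, we may give the value $1$ to $a$ and $g_i$, and the value $0$ to all $g_j$ with $j\neq i$. So modulo $p_i$ the class $a$ is not a combination of the $g_j$ with $j\neq i$. Hence a $p_i$-marked set meets the sheet of some other generator. Together with (ii), this proves (iv).
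\end{proof}

An \textbf{enumeration operator} is a c.e.\ set $\Phi$ of pairs $(i,G)$, where $i\in\N$ and $G\subseteq\N$ is finite. For $Z\subseteq\N$, let $\Phi(Z)$ be the set of all $i$ such that $(i,G)\in\Phi$ for some $G\subseteq Z$. Let $(\Phi_k)$ be an effective list of these operators.

\begin{proposition}\label{priority}
There are c.e.\ sets $B\subseteq A$ such that $K(A,B)$ has computable type and
$$\Phi_k(A\setminus B)\neq\N\setminus B\quad\mbox{for each }k\in\N.$$
\end{proposition}

\begin{proof}
Let $(Y_e,a_e)$ be an effective list of all pairs which consist of a semicomputable set $Y_e\subseteq Q$ and a code $a_e$ of a class in $\check H^2(Y_e;\Z)$. Call a box $I$ \emph{$(e,\ell)$-marked} if $a_e$ modulo $\ell$ is supported in $I$. Call it \emph{$e$-safe} if it is $(e,2)$-marked or $(e,p_j')$-marked for some $j$. These relations do not involve $A$ and $B$, and they are c.e.\ by Lemma \ref{support}. We enumerate them during the construction.

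\smallskip
\emph{Construction.} Along with $A$ and $B$ we enumerate sets $D_e$ of pairs $(I,i)$. Such a pair records that we rely on the prime $p_i$ as evidence that $I$ meets $Y_e$. At a given moment, $e$ \emph{objects to} $i$ if $D_e$ contains a pair $(I,i)$ for which $I$ has not yet been found $e$-safe. We say that $e$ is \emph{waiting} if it objects to a number which is currently in $A\setminus B$.

For each $k$ there is a strategy $k$. It has a \emph{candidate}, initially $\langle k,0\rangle$, and a finite set of \emph{pending} numbers, initially empty. It may be declared \emph{finished}. A new candidate given to it at stage $s$ is always $\langle k,s+1\rangle$. To \emph{reset} the strategy means to declare it unfinished, empty its set of pending numbers and give it a new candidate. Stage $s$ has two steps.

Step 1. For each $e\leq s$ which is not waiting, put into $D_e$ all pairs $(I,i)$ such that $i$ and the index of $I$ are at most $s$, the number $i$ is not yet in $A$, and $I$ has been found $(e,p_i)$-marked.

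Step 2. Take the least unfinished $k\leq s$, if there is one, to which one of the following cases applies. Let it act according to the first case which applies, and reset all strategies $k'>k$.
\begin{enumerate}
\item[(a)] Some number $i$ is pending for $k$, and no $e\leq k$ objects to $i$. Put one such $i$ into $B$ and declare $k$ finished.
\item[(b)] A pair $(i,G)$ has been enumerated into $\Phi_k$, where $i$ is the candidate of $k$ and $G$ is contained in the current $A\setminus B$. Put $i$ into $A$, make it pending for $k$ and give $k$ a new candidate.
\end{enumerate}

No pair $(I,i)$ is added to any $D_e$ after $i$ has entered $A$. So from then on an objection to $i$, once withdrawn, never returns.

\smallskip
\emph{Each strategy acts finitely often.} By induction, we may consider only stages after the last action of the strategies $k'<k$. If $k$ acts under (a), it is finished for good. Suppose it never does. Then each number $i$ which becomes pending for $k$ stays in $A\setminus B$, and some $e\leq k$ objects to it forever. Such an $e$ is waiting forever. So $D_e$ is finite, and $e$ objects to only finitely many numbers. Since there are finitely many $e\leq k$, only finitely many numbers become pending. Hence $k$ acts finitely often.

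\smallskip
\emph{We have $\Phi_k(A\setminus B)\neq\N\setminus B$.} Suppose first that $k$ puts a number $i$ into $B$ after its last reset. Let $(i,G)$ be the pair used when $i$ entered $A$, which also happened after the last reset. No element of $G$ enters $B$ later. Indeed, the strategies $k'<k$ no longer act. The strategies $k'>k$ lost their pending numbers when $i$ entered $A$. Strategy $k$ puts only $i$ into $B$, and $i\notin G$. Therefore $i\in\Phi_k(A\setminus B)$, while $i\in B$.

Otherwise $k$ has a last candidate $i$, which never enters $A$. Then $i\notin B$. We also have $i\notin\Phi_k(A\setminus B)$, for otherwise (b) would apply at all sufficiently large stages.

\smallskip
\emph{The space $K(A,B)$ has computable type.} Let $Y\subseteq Q$ be a semicomputable copy. Choose $e$ such that $Y_e=Y$ and $a_e$ corresponds to $a$ under a homeomorphism. Then Lemma \ref{marks} applies to the sets $I\cap Y$.

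There are infinitely many stages at which $e$ is not waiting. Otherwise $D_e$ would be finite, and it would contain a pair $(I,i)$ with $i\in A\setminus B$ and $I$ not $e$-safe. This contradicts Lemma \ref{marks}(iv).

Let $B_e$ be the finite set of numbers put into $B$ by the strategies $k<e$. The set
$$\Omega=\{I\mid I\mbox{ is $e$-safe, or }(I,i)\in D_e\mbox{ for some }i\notin B_e\}$$
is c.e. We claim that it consists exactly of the boxes which meet $Y$.

An $e$-safe box meets $Y$ by Lemma \ref{marks}(i). Let $(I,i)\in D_e$ with $i\notin B_e$. If $i\notin B$, then $I$ meets $Y$ by Lemma \ref{marks}(iv). If $i\in B$, then $i$ was put there by a strategy $k\geq e$. At that moment $(I,i)$ was already in $D_e$ and $e$ did not object to $i$. So $I$ is $e$-safe.

Conversely, suppose $I$ meets $Y$. Then it meets some sheet. By Lemma \ref{marks}(ii) and (iii), either $I$ is $e$-safe, or it is $(e,p_i)$-marked for some $i\notin A$. In the second case $i\notin B_e$, and $(I,i)$ enters $D_e$ at a sufficiently large stage at which $e$ is not waiting. So $I\in\Omega$, and $Y$ is computable.
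\end{proof}

\begin{theorem}\label{separation}
There is a connected locally finite two-dimensional polyhedron whose one-point compactification has a computable copy and has computable type, but does not have strong computable type.
\end{theorem}

\begin{proof}
Take $A$ and $B$ from Proposition \ref{priority}. The polyhedron $|P(A,B)|$ is connected, and $K(A,B)$ has computable type. Since $A$ and $B$ are c.e., $K(A,B)$ has a computable copy by Lemma \ref{realize}.

We use Selman's theorem \cite{selman}: if $Z'$ is c.e.\ relative to every oracle relative to which $Z$ is c.e., then $Z'=\Phi(Z)$ for some enumeration operator $\Phi$. It gives an oracle $\Or$ such that $A\setminus B$ is $\Or$-c.e.\ and $\N\setminus B$ is not.

Using $\Or$, we list a presentation $P'$. It contains $a$, all the $g_i$ and all the $(p_i,g_i)$-blocks. When $i$ appears in $A$, we wait until it appears in $B$ or in $A\setminus B$. Both sets are $\Or$-c.e., so the wait ends. If $i\in A\setminus B$, we add a $(p_i',g_i)$-block. If $i\in B$, we add a new generator $g_i^*$, a $(p_i,g_i^*)$-block and a $(p_i',g_i^*)$-block.

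Let $\Delta=\{g_i\mid i\in B\}$. For $i\in B$, passing to $P'_\Delta$ turns the $(p_i,g_i)$-block into a $(p_i,0)$-block. So $P'_\Delta$ becomes $P(A,B)$ if we rename $g_i^*$ as $g_i$. By Lemma \ref{renumber}, $K(P'_\Delta)$ is homeomorphic to $K(A,B)$.

By the relativized Lemma \ref{realize}, this space has an $\Or$-semicomputable copy whose $\Or$-computability would imply that $\N\setminus B$ is $\Or$-c.e. Hence this copy is not $\Or$-computable.
\end{proof}

The noncompact polyhedron $|P(A,B)|$ behaves in the same way. By Proposition \ref{compactify}, all its locally semicomputable copies are computable. Removing the origin from the two copies used above gives a computable copy of it, and a copy which is locally semicomputable but not computable relative to $\Or$.

\section{Conclusion}

Compactness turns out to matter for the computability of semicomputable manifolds only because it makes the number of components finite. For a manifold which has a semicomputable copy with semicomputable boundary, this finiteness is both necessary and sufficient for all such copies to be computable, with or without oracles.

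For more general spaces we have obtained a sufficient condition in terms of cohomology, but not a characterization. Theorem \ref{separation} shows that a characterization cannot be one which is indifferent to oracles, even for spaces with computable copies which are two-dimensional polyhedra away from a single point. We do not know whether computable type and strong computable type agree for one-dimensional continua, or for compact absolute neighborhood retracts, which have a semicomputable copy.

\end{document}
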